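\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\begin{document}

\title{Genus distributions of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, by genus, the orientable embeddings of graphs that triangulate a surface. Mohar conjectured that these numbers form a log-concave sequence. We disprove the conjecture, even for graphs of bounded degree with a unique orientable triangular embedding up to reflection. More generally, we show that on the exponential scale the first terms of the sequence can follow any non-decreasing profile, and no other. Every finite pattern of log-convexity and log-concavity therefore occurs. We also give infinitely many counterexamples that triangulate one fixed non-orientable surface.
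\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A cellular embedding of a graph $G$ in an oriented surface is determined by a cyclic ordering of the edges at each vertex. Let $a_g(G)$ be the number of such choices that produce a surface of genus $g$. The sequence $(a_g(G))_{g\ge0}$ was introduced by Gross and Furst in \cite{GF} and is called the \textit{genus distribution} of $G$. Much of its study has been guided by the conjecture of Gross, Robbins and Tucker \cite{GRT} that it is always \textit{log-concave}, that is, $a_g^2\ge a_{g-1}a_{g+1}$ for all $g\geq 1$.\par
Log-concavity has been established for many families, either by recursions \cite{FGS,GMTW} or by counting cycles in products of permutations \cite{GRT}. The second method also applies to certain maps with prescribed degrees \cite{Sta,BC}.\par
The general conjecture was disproved by Mohar \cite{Moh}, who found $4$-connected graphs violating the inequality at several places. Outerplanar counterexamples of maximum degree three have since appeared in \cite{Den}. Mohar proposed two replacements. The first \cite[Conjecture 9]{Moh} says that every genus distribution is unimodal. The second \cite[Conjecture 10]{Moh} says that log-concavity does hold for every graph that triangulates some surface.\par
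In this paper we disprove the second conjecture. We construct a graph of maximum degree $11$ that triangulates an orientable surface, of genus $\gamma$ say, and satisfies
\[
a_\gamma=2,\qquad a_{\gamma+1}^2<a_\gamma\, a_{\gamma+2}.
\]
Its triangular embedding is thus unique up to reflection, and the first non-trivial inequality already fails.\par
We then determine all possible behaviours of the first terms on the exponential scale. For any integers $0=e_0\le e_1\le\dots\le e_K$ we find graphs $G_m$ of bounded degree, triangulating orientable surfaces of genus $\gamma_m$, such that
\[
\frac{a_{\gamma_m+k}(G_m)}{a_{\gamma_m}(G_m)}=4^{e_km+O(\log m)},\qquad 0\le k\le K.
\]
Conversely, the exponents have to be non-decreasing. In particular, the genus distribution of a triangulation can be strictly log-convex on an arbitrarily long interval.\par
The genus of these surfaces grows with $m$. A second, simpler construction shows that the conjecture also fails among the triangulations of a single non-orientable surface.

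\subsection{Structure of the paper}
Section \ref{sec:pre} collects the facts on rotation systems that we use. In section \ref{sec:con} we glue triangulated tori together and count a distinguished family of embeddings of the resulting graph. Section \ref{sec:rig} shows that this family accounts for all embeddings of nearly minimal genus up to a polynomial factor, and ends with an explicit counterexample. The main theorem is proved in section \ref{sec:uni}. The case of a fixed surface is treated in section \ref{sec:fix}.

\section{Preliminaries}
\label{sec:pre}
We fix notation and prove three elementary facts. Background on embeddings can be found in \cite{MT}. All graphs whose embeddings we count are finite, simple, connected and of minimum degree at least three.

\subsection{Rotation systems}
Let $G=(V,E)$ be a graph. A \textit{dart} is an ordered pair $(u,v)$ of adjacent vertices.

\begin{definition}
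A \textit{rotation system} $\rho$ assigns to each vertex $v$ a cyclic permutation $\rho_v$ of its neighbours. A relation $\rho_v(u)=w$ is called a \textit{corner} at $v$. The \textit{faces} of $\rho$ are the cycles of the permutation $(u,v)\mapsto(v,\rho_v(u))$ of the darts. If there are $F$ faces, the \textit{genus} of $\rho$ is the integer $g$ given by $|V|-|E|+F=2-2g$. We write $a_g=a_g(G)$ for the number of rotation systems of genus $g$.
\end{definition}

Mirror images are counted separately. Identifying them would halve every $a_g$, which has no effect on log-concavity.

Each $\rho_v$ is a cycle of length at least three. Hence every face $f$ has length $|f|\ge3$, a face of length three is an oriented triangle of $G$, and no triangle is a face in both of its orientations. We call $|f|-3$ the \textit{excess} of $f$. A vertex is \textit{good} for $\rho$ if all faces through it are triangles, and \textit{bad} otherwise. At a good vertex $v$, the rotation $\rho_v$ is a directed Hamilton cycle of the subgraph induced on the neighbours of $v$.

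\begin{lemma}\label{lem:excess}
Put $\gamma=\gamma(G)=(|E|-3|V|+6)/6$, and let $\rho$ have genus $\gamma+k$. Then
\begin{equation}\label{eq:excess}
\sum_f(|f|-3)=6k.
\end{equation}
In particular, every face has length at most $6k+3$, at most $24k$ darts lie in non-triangular faces, and at most $24k$ vertices are bad.
\end{lemma}
\begin{proof}
The sum equals $2|E|-3F$, so \eqref{eq:excess} is Euler's formula. For the last two claims, use $|f|\le4(|f|-3)$ when $|f|\ge4$.
\end{proof}

\subsection{Triangulating graphs}
A rotation system is \textit{triangular} if all its faces are triangles. These triangles then form a simplicial triangulation of a closed orientable surface. We call $G$ \textit{triangulating} if it has a triangular rotation system. In that case \eqref{eq:excess} shows that $\gamma$ is the minimum genus of $G$, and that the total excess of every rotation system is divisible by $6$.

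Let $(u,v)$ be a dart and write $\rho_v=(u,u',u'',\dots)$. The \textit{switch} at $(u,v)$ replaces $\rho_v$ by $(u,u'',u',\dots)$. It is an involution on the set of rotation systems.

\begin{lemma}\label{lem:switch}
If $v$ is good, the switch at $(u,v)$ raises the genus by one, and afterwards $(u,v)$ lies in a face of length nine.
\end{lemma}
\begin{proof}
The switch multiplies the face permutation by a $3$-cycle on the darts $(u,v)$, $(u',v)$, $(u'',v)$. These lie in three different triangles, which are therefore merged into one face.
\end{proof}

\begin{proposition}\label{prop:mono}
For a triangulating graph and every integer $k\ge0$,
\begin{equation}
(|V|-24k)\,a_{\gamma+k}\le8(k+1)\,a_{\gamma+k+1}.
\end{equation}
In particular, $a_{\gamma+k}\le a_{\gamma+k+1}$ whenever $|V|\ge32k+8$.
\end{proposition}
\begin{proof}
Consider pairs consisting of a rotation system of genus $\gamma+k$ and a dart ending at a good vertex. By lemma \ref{lem:excess} there are at least $3(|V|-24k)a_{\gamma+k}$ of them. The switch maps them injectively to pairs consisting of a rotation system of genus $\gamma+k+1$ and a dart in a non-triangular face. There are at most $24(k+1)a_{\gamma+k+1}$ of the latter.
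\end{proof}

\section{Construction}
\label{sec:con}
Our graphs consist of a few large triangulated tori, each of which can be oriented in two ways. They are joined by small pieces that detect whether two orientations agree. Some of these pieces affect the genus, and the others affect the number of embeddings.

\subsection{Gluing along triangles}
Suppose we are given finitely many graphs, called \textit{pieces}, each with a triangular rotation system and some pairwise vertex-disjoint distinguished faces. We match the distinguished faces in pairs, always from different pieces, and identify the vertices and edges of the two triangles in each pair. We assume that the result is simple and connected. A gluing is called \textit{frustrated} if the two identified faces have the same orientation.

For each gluing, choose one of its two pieces to be the first, and let $(v_0,v_1,v_2)$ be the distinguished face of that piece, with indices modulo $3$. In the first piece the rotation at $v_j$ has the form $(v_{j+1},p_1,\dots,p_c,v_{j-1})$. In the second piece the neighbours of $v_j$ outside the triangle are consecutive. Let them be $q_1,\dots,q_d$, in the order of the rotation. We give $v_j$ the rotation
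\begin{equation}\label{eq:merge}
(v_{j+1},p_1,\dots,p_c,v_{j-1},q_1,\dots,q_d).
\end{equation}
All other vertices keep their rotations.

\begin{lemma}\label{lem:glue}
The resulting rotation system has one face of length nine for each frustrated gluing. All its other faces are triangular faces of the pieces.
\end{lemma}
\begin{proof}
At a gluing that is not frustrated, the second rotation at $v_j$ is $(v_{j-1},q_1,\dots,q_d,v_{j+1})$. So the corners of \eqref{eq:merge} are exactly those of the two pieces, apart from the corners of the two identified faces.

At a frustrated gluing, the second rotation is $(v_{j+1},q_1,\dots,q_d,v_{j-1})$. Let $(v_{j+1},v_j,y_j)$ be the face of the second piece across the edge $v_jv_{j+1}$, so that $q_1=y_j$ and $q_d=y_{j-1}$ at $v_j$. Besides the two identified faces, only these three faces lose corners. Their corners at the vertices $y_j$ are kept. This holds even if $y_j$ lies in another glued triangle, since the face then meets that triangle in $y_j$ only. The face permutation therefore acts by
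\[
(v_{j-1},v_j)\mapsto(v_j,y_j)\mapsto(y_j,v_{j+1})\mapsto(v_{j+1},v_{j+2}).
\]
As $j\mapsto j+2$ is transitive modulo $3$, these nine darts form a single face.
\end{proof}

\subsection{Latin squares: a piece with one or two states}
Let $K_{3,3,3}$ have the parts $\{A_x\}$, $\{B_y\}$, $\{C_z\}$, indexed by $\F_3$. Let $J$ be obtained from it by adding a vertex $w$ adjacent to $A_1$, $B_0$ and $C_0$. For $i=0,1$, let $P_i^+$ be the oriented triangle $(A_i,B_i,C_i)$ and let $P_i^-$ be its reverse.

The next proof uses the known description of triangular embeddings of $K_{n,n,n}$ by pairs of Latin squares, see \cite{GGK}. The idea of attaching many toroidal copies of $K_{3,3,3}$ to obtain exponentially many triangulations goes back to \cite{BGGS}.

\begin{lemma}\label{lem:latin}
Let $\varepsilon_0,\varepsilon_1\in\{+,-\}$. The number of triangular rotation systems of $J$ in which $P_0^{\varepsilon_0}$ and $P_1^{\varepsilon_1}$ are faces is $1$ if $\varepsilon_0=\varepsilon_1$, and $2$ otherwise.
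\end{lemma}
\begin{proof}
Identify the triangle $A_xB_yC_z$ with the point $(x,y,z)\in\F_3^3$. In a triangular rotation system of $K_{3,3,3}$, the faces oriented as $(A,B,C)$ cover every edge once, so they form a Latin square $\Lambda_+\subset\F_3^3$. The other faces form a Latin square $\Lambda_-$ disjoint from $\Lambda_+$. Conversely, two disjoint Latin squares define a triangular rotation system. Indeed, on the neighbours of each vertex they induce two disjoint perfect matchings of $K_{3,3}$, whose union is a hexagon. The twelve Latin squares of order three are the planes $x+by+cz=t$ with $b,c\in\{1,-1\}$. Two different planes are disjoint exactly when they are parallel.

Deleting $w$ identifies the triangular rotation systems of $J$ with those of $K_{3,3,3}$ for which $(1,0,0)\in\Lambda_+\cup\Lambda_-$. After a reflection we may assume $\varepsilon_0=+$. Then $(0,0,0)\in\Lambda_+$, which forces
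\[
\Lambda_+=\{x+by+cz=0\},\qquad\Lambda_-=\{x+by+cz=1\}.
\]
The point $(1,1,1)$ lies in $\Lambda_+$ only for $(b,c)=(1,1)$. It lies in $\Lambda_-$ exactly for $(b,c)=(1,-1)$ and $(b,c)=(-1,1)$.
\end{proof}

\subsection{Sheets, locks and links}
Let $L\ge2$. A \textit{sheet} is the triangulated torus with vertex set $(\Z/4L\Z)^2$ and oriented faces
\[
\big((x,y),(x+1,y),(x+1,y+1)\big),\qquad\big((x,y),(x+1,y+1),(x,y+1)\big).
\]
We denote this rotation system by $\rho^+$ and its mirror image by $\rho^-$. The neighbours of each vertex induce a hexagon.

We divide the sheet into an $L\times L$ array of \textit{cells} $\{4x,\dots,4x+3\}\times\{4y,\dots,4y+3\}$. The \textit{port} of this cell is the face
\[
\big((4x+1,4y+1),(4x+2,4y+1),(4x+2,4y+2)\big)
\]
of $\rho^+$. All neighbours of the vertices of a port lie in its cell.

\begin{definition}
An \textit{assembly} is a connected graph obtained from $r$ sheets by making connections of the following three kinds. Each connection joins two different sheets and uses one port in each, and no port is used twice.
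\begin{itemize}
\item[\textit{i).}] A \textit{lock} identifies the first port with the reverse of the second.
\item[\textit{ii).}] An \textit{odd link} is a new copy of $J$, in which $P_0^+$ is identified with the first port and $P_1^+$ with the second.
\item[\textit{iii).}] An \textit{even link} is a new copy of $J$, in which $P_0^+$ is identified with the first port and $P_1^-$ with the second.
\end{itemize}
A vertex of a sheet is \textit{plain} if it does not belong to a used port.
\end{definition}

An assembly is simple and has maximum degree at most $11$. Its sheets and its copies of $J$ are induced subgraphs.

\subsection{Standard rotation systems}
Let $s=(s_i)$ be a vector of signs, one for each sheet, and give the $i$-th sheet the rotation system $\rho^{s_i}$. A lock between the sheets $i$ and $j$ is frustrated exactly when $s_i\ne s_j$.

A \textit{state} of a link is a triangular rotation system of its copy of $J$ in which both glued triangles are faces, oriented so that neither gluing is frustrated. By lemma \ref{lem:latin} every link has one or two states. An odd link between the sheets $i$ and $j$ has two states exactly when $s_i\ne s_j$, and an even link exactly when $s_i=s_j$. We put
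\begin{equation}
\lambda(s)=\#\{\text{frustrated locks}\},\qquad\mu(s)=\#\{\text{links with two states}\}.
\end{equation}
Choose a state for every link and apply \eqref{eq:merge}. As the first piece we take the sheet in the case of a link, and the sheet of smaller index in the case of a lock. We call the result a \textit{standard rotation system with signs $s$}.

\begin{proposition}\label{prop:standard}
Every assembly is triangulating. There are $2^{\mu(s)}$ standard rotation systems with signs $s$. Their faces have length three or nine, and their genus is $\gamma+\lambda(s)$.
\end{proposition}
\begin{proof}
The states can be recovered by restriction to the copies of $J$, which gives the count. The face lengths and the genus follow from lemma \ref{lem:glue} and equation \eqref{eq:excess}. If all signs are equal, no lock is frustrated and the rotation system is triangular.
\end{proof}

\section{Rigidity}
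\label{sec:rig}
We now show that near the minimum genus there are few embeddings besides the standard ones. Fix an integer $K\ge1$ and an assembly with $r$ sheets and $q$ locks. Put
\begin{equation}\label{eq:constants}
b=24K,\qquad\beta=62b^2+3q,\qquad\ell=6K+3,\qquad R=(\beta+2)\ell.
\end{equation}
We call the assembly \textit{$K$-spaced} if $L>R$ and, within each sheet, every port used by a lock is at distance more than $2R$ from all other used ports. None of the constants \eqref{eq:constants} depends on the number of links.

\begin{theorem}\label{thm:count}
Let $G=(V,E)$ be a $K$-spaced assembly, and put
\[
M_k=\max\{\mu(s):\lambda(s)\le k\}.
\]
Then for $0\le k\le K$ we have
\begin{equation}
2^{M_k}\le a_{\gamma+k}(G)\le2^r\,(10!\,|V|)^{\beta}\,2^{M_k}.
\end{equation}
\end{theorem}

In the next three lemmas, $\rho$ is a rotation system of $G$ of genus $\gamma+k$ with $k\le K$. We say that a plain vertex $u$ \textit{has sign} $\varepsilon$ if $\rho_u=\rho_u^{\varepsilon}$.

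\begin{lemma}\label{lem:sign}
Every good plain vertex $u$ has a sign $\varepsilon$, and the six faces of $\rho^\varepsilon$ through $u$ are faces of $\rho$. If a plain neighbour of $u$ has a sign, then this sign is $\varepsilon$.
\end{lemma}
\begin{proof}
The neighbours of $u$ induce a hexagon, whose only directed Hamilton cycles are $\rho_u^+$ and $\rho_u^-$. A triangular face is determined by any one of its corners, so the first assertion follows. Each neighbour $u'$ of $u$ lies on one of these faces, so $\rho_{u'}$ and $\rho_{u'}^{\varepsilon}$ have a corner in common. But $\rho_{u'}^+$ and $\rho_{u'}^-$ have no corner in common.
\end{proof}

\begin{lemma}\label{lem:near}
There is a standard rotation system $\sigma$ which differs from $\rho$ at no more than $\beta$ vertices.
\end{lemma}
\begin{proof}
Let $b_i$ be the number of cells of the $i$-th sheet that contain a bad vertex. There are at most $b$ bad vertices, and each lies in at most two sheets. Hence $b_i\le b<L$ and $\sum_ib_i\le2b$.

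Call a row or column of cells \textit{clean} if it contains no bad vertex. Call a cell \textit{regular} if it lies in a clean row or a clean column. The number of irregular cells is at most $\sum_ib_i^2\le2b^2$. The plain vertices of a cell induce a connected graph, and two cells side by side contain adjacent plain vertices. Every sheet has clean rows and clean columns, and every clean row meets every clean column. So the plain vertices in the regular cells of the $i$-th sheet induce a connected graph. By lemma \ref{lem:sign} they have a common sign $s_i$. This defines $s$.

Call a link \textit{regular} if both its cells are regular and its four vertices outside the sheets are good. At most $2b^2+b$ links are irregular. Consider a regular link, and let $(v_0,v_1,v_2)$ be one of its ports, oriented as a face of $\rho^{s_i}$ on the sheet $i$ containing it. Each of the five other faces of $\rho^{s_i}$ through $v_j$ contains a plain vertex of the cell, so it is a face of $\rho$. Hence $\rho_{v_j}$ has the form \eqref{eq:merge}, where $p_1,\dots,p_4$ are the plain neighbours of $v_j$ in the order given by $\rho^{s_i}$.

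Delete the plain neighbours from the rotations at both ports. This leaves a rotation system $\kappa$ of $J$, in which $(v_2,v_1,v_0)$ is a face, and likewise for the other port. Every remaining corner of $\kappa$ is a corner of $\rho$ at a good vertex. It therefore lies in a triangular face of $\rho$ with all three vertices in $J$, and this is also a face of $\kappa$. Thus $\kappa$ is a state of the link.

Let $\sigma$ be the standard rotation system with signs $s$, with these states on the regular links and arbitrary states on the others. It can differ from $\rho$ only on irregular cells, irregular links and locks. These contain at most $16\cdot2b^2+10(2b^2+b)+3q\le\beta$ vertices.
\end{proof}

\begin{lemma}\label{lem:cost}
The signs $s$ of the rotation system $\sigma$ in lemma \ref{lem:near} satisfy $\lambda(s)\le k$.
\end{lemma}
\begin{proof}
Let $T$ be the triangle of a frustrated lock, and let $U_t$ be the set of vertices at distance at most $t$ from $T$ in $G$. Since $G$ is $K$-spaced, $U_R\setminus T$ consists of plain vertices of the two sheets containing $T$. Moreover, the sets $U_R$ of different locks are disjoint.

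Among the $\beta+1$ disjoint shells $U_{t+\ell}\setminus U_t$, for $t=\ell,2\ell,\dots,(\beta+1)\ell$, there is one on which $\rho$ and $\sigma$ agree. Fix such a $t$, and let $X$ be the total excess of the faces of $\rho$ that meet $U_t$. These faces have length at most $\ell$, so they are contained in $U_{t+\ell}\subset U_R$. By \eqref{eq:excess} it suffices to prove that $X\ge6$.

We first show that $6$ divides $X$. Let $\tau$ be the rotation system equal to $\rho$ on $U_t$ and to $\sigma$ elsewhere. Then $\tau$ agrees with $\rho$ on $U_{t+\ell}$, so $\tau$ and $\rho$ have the same faces meeting $U_t$. Every other face of $\tau$ is a face of $\sigma$, and has excess $0$ or $6$. As $G$ is triangulating, the total excess of $\tau$ is divisible by $6$. Hence so is $X$.

Now suppose that $X=0$, so that every vertex of $U_t$ is good. Let $u$ be a plain neighbour of $T$ in the $i$-th sheet. The horizontal line of this sheet through $u$ stays connected when $T$ is removed, and it leaves $U_t$ because $L>R$. So there is a path of plain vertices from $u$ to a vertex $u'$ of the shell, with all vertices except $u'$ in $U_t$. Since $\rho_{u'}=\sigma_{u'}$, the vertex $u'$ has sign $s_i$. Applying lemma \ref{lem:sign} along the path, we see that $u$ has sign $s_i$ as well.

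Since the lock is frustrated, $T$ has the same orientation $(v_0,v_1,v_2)$ in both signed sheets. Let $(v_1,v_0,y)$ and $(v_1,v_0,y')$ be the faces across the edge $v_0v_1$ in these two sheets. By the previous paragraph for $u=y$ and $u=y'$, and by lemma \ref{lem:sign}, both are faces of $\rho$. This is impossible, as they are different and both contain the dart $(v_1,v_0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:count}]
Let $s$ attain the maximum $M_k$. Since $|V|\ge16L^2\ge32K+8$, propositions \ref{prop:mono} and \ref{prop:standard} give $a_{\gamma+k}\ge a_{\gamma+\lambda(s)}\ge2^{M_k}$.

By lemmas \ref{lem:near} and \ref{lem:cost}, every rotation system of genus $\gamma+k$ arises from a standard one with $\lambda(s)\le k$ by changing at most $\beta$ rotations. There are at most $2^r2^{M_k}$ such standard systems. The change is described by a list of $\beta$ vertices, repetitions allowed, together with one of at most $10!$ rotations at each. This gives the upper bound.
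\end{proof}

\begin{example}[An explicit counterexample]\label{ex:explicit}
Take two sheets with $L=10^6$, joined by two locks and $10^7$ odd links. In both sheets, place the locks in the cells $(0,0)$ and $(L/2,0)$, and the links in the ten rows of cells numbered $L/2,\dots,L/2+9$. For $K=1$ we have $\beta=35718$ and $R=321480$, so this assembly is $1$-spaced. Moreover,
\[
(\lambda(s),\mu(s))=\begin{cases}(0,0)&\text{if }s_1=s_2,\\(2,10^7)&\text{if }s_1\ne s_2.\end{cases}
\]
We estimate the first three non-zero terms of the genus distribution.
\begin{enumerate}
\item For a triangular rotation system, all cells and links in the proof of lemma \ref{lem:near} are regular. Lemma \ref{lem:cost} gives $s_1=s_2$, so every link has a single state. At a vertex of a lock, the rotation is determined by the ten faces supplied by lemma \ref{lem:sign}. Hence $a_\gamma=2$.
\item We have $M_1=0$, $|V|<2^{45}$ and $10!<2^{22}$. Theorem \ref{thm:count} gives $a_{\gamma+1}\le2^{2+67\beta}<2^{2400000}$.
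\item Proposition \ref{prop:standard} gives $a_{\gamma+2}\ge2^{10000000}$.
\end{enumerate}
Therefore $a_{\gamma+1}^2<a_\gamma a_{\gamma+2}$, and \cite[Conjecture 10]{Moh} is false. We have not tried to make this example small.
\end{example}

\section{Universality}
\label{sec:uni}
Theorem \ref{thm:count} reduces the growth of the first terms to a maximisation over sign vectors, in which we are free to choose the function $\mu$. This leads to our main result.

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $e_0=0,e_1,\dots,e_K$ be integers. The following are equivalent.
\begin{itemize}
\item[\textit{i).}] We have $e_0\le e_1\le\dots\le e_K$.
\item[\textit{ii).}] There are triangulating graphs $G_m$, of minimum genus $\gamma_m$ and with number of vertices tending to infinity, such that as $m\to\infty$
\begin{equation}\label{eq:main}
\log_4\frac{a_{\gamma_m+k}(G_m)}{a_{\gamma_m}(G_m)}=e_km+O(\log m),\qquad0\le k\le K.
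\end{equation}
\end{itemize}
When these conditions hold, $G_m$ can be chosen with $O(m)$ vertices and maximum degree at most $11$.
\end{theorem}

\begin{proof}
By proposition \ref{prop:mono}, condition \textit{ii).} implies condition \textit{i).}

For the converse, take $K+1$ sheets numbered $0,\dots,K$, and join sheet $0$ to each of the others by one lock. Write $[s_i\ne s_j]$ for the indicator of $s_i\ne s_j$, and put $x_i=[s_i\ne s_0]$. Then $\lambda(s)=x_1+\dots+x_K$. Consider the function
\begin{equation}
\Phi(s)=\sum_{i=1}^K(e_i-e_{i-1})\,x_i-e_K\sum_{i=1}^{K-1}x_{i+1}(1-x_i).
\end{equation}
If $(x_1,\dots,x_K)$ consists of $j$ ones followed by zeros, then $\lambda(s)=j$ and $\Phi(s)=e_j$. In every other case the second sum is at least $1$ and the first is at most $e_K$, so $\Phi(s)\le0$. Hence
\begin{equation}\label{eq:max}
\max\{\Phi(s):\lambda(s)\le k\}=e_k,\qquad0\le k\le K.
\end{equation}
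The identity $2x_{i+1}(1-x_i)=[s_i\ne s_{i+1}]+x_{i+1}-x_i$ shows that
\[
2\Phi(s)=\sum_{0\le i<j\le K}c_{ij}\,[s_i\ne s_j]
\]
for some integers $c_{ij}$. Join the sheets $i$ and $j$ by $mc_{ij}$ odd links if $c_{ij}>0$, and by $m|c_{ij}|$ even links if $c_{ij}<0$. An odd link contributes $[s_i\ne s_j]$ to $\mu(s)$, and an even link contributes $1-[s_i\ne s_j]$. Therefore
\[
\mu(s)=2m\Phi(s)+cm,\qquad c=\sum_{c_{ij}<0}|c_{ij}|,
\]
and \eqref{eq:max} gives $M_k=2me_k+cm$.

The constants \eqref{eq:constants} do not depend on $m$. So the spacing condition excludes only a bounded number of cells around each lock, and the $O(m)$ links fit into a $K$-spaced assembly $G_m$ with $L$ of order $\sqrt m$. Its number of vertices is of order $m$. Theorem \ref{thm:count} now gives $\log_2a_{\gamma_m+k}(G_m)=2me_k+cm+O(\log m)$, and \eqref{eq:main} follows.
\end{proof}

\begin{corollary}\label{cor:pattern}
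Let $K\ge2$, and let $I$ be any subset of $\{1,\dots,K-1\}$. There is a graph of maximum degree at most $11$, triangulating an orientable surface of some genus $\gamma$, such that for $1\le k\le K-1$
\[
a_{\gamma+k}^2<a_{\gamma+k-1}a_{\gamma+k+1}\quad\text{if }k\in I,\qquad
a_{\gamma+k}^2>a_{\gamma+k-1}a_{\gamma+k+1}\quad\text{if }k\notin I.
\]
\end{corollary}
\begin{proof}
Put $e_0=0$ and $e_1=K$. Define the remaining $e_k$ by requiring $e_{k+1}-2e_k+e_{k-1}$ to be $1$ for $k\in I$ and $-1$ otherwise. The sequence $(e_k)$ is increasing, so theorem \ref{thm:main} applies. Take $G_m$ with $m$ large.
\end{proof}

\subsection{Comparison with the examples of \cite{Moh,Den}}
The strategy of setting polynomial against exponential growth in neighbouring genera is taken from \cite{Moh}. For a triangulating graph, lemma \ref{lem:excess} allows only boundedly many non-triangular faces near the minimum genus. The exponential factor must therefore come from exchanging triangles for other triangles, and this exchange has to be unavailable until the genus has been raised. The links provide the exchange, and the locks set its cost. The counterexamples of \cite{Den} are outerplanar, so they lie far from the class considered here.

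\section{Log-concavity on a fixed surface}
\label{sec:fix}
Every link adds handles, so the surfaces above have unbounded genus. If the triangulated surface may be non-orientable, locks alone are enough and the surface can be kept fixed. As before, $a_g$ counts orientable embeddings.

Take two sheets with $L=2$, so that each has four ports. Join them by three \textit{chains} of $m\geq1$ octahedra, in which every octahedron is glued to its two neighbours along two opposite faces. Orient the octahedra and choose these gluings so that none is frustrated when both sheets carry $\rho^+$. Finally, glue the two remaining ports directly, so that this last gluing is frustrated. Let $H_m$ be the resulting graph.

The faces of the pieces that were not used for gluing form a triangulation $\Sigma$ of a closed surface, with graph $H_m$. There are $3m+4$ gluings, so $\Sigma$ has Euler characteristic $6m-2(3m+4)=-8$. In particular $\gamma(H_m)=5$. The two sheets and any one chain form a cycle of pieces. Reversing a piece changes the status of two gluings on this cycle, so an odd number of them is always frustrated. Hence this part of $\Sigma$ is non-orientable, and $\Sigma$ is the sphere with ten crosscaps.

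\begin{theorem}\label{thm:fixed}
We have $a_6(H_m)\ge1$, $a_7(H_m)=O(m)$ and $a_8(H_m)\ge(m+1)^3$. In particular, the genus distribution of $H_m$ is not log-concave for large $m$.
\end{theorem}

\begin{proof}
The initial orientations have one frustrated gluing, so lemma \ref{lem:glue} and equation \eqref{eq:excess} give an embedding of genus $6$. Now reverse the second sheet, together with any number between $0$ and $m$ of the octahedra at that end of each chain. Then exactly one gluing in each chain is frustrated, and the direct gluing is not. This gives $(m+1)^3$ embeddings of genus $8$. They are distinct, since a face of length nine determines its glued triangle as the set of vertices it visits twice.

For the upper bound, note that the neighbours of any vertex of $H_m$ induce a cycle with at most one chord, the cycle being the one around the vertex in $\Sigma$. This is their only Hamilton cycle. So the faces through a good vertex are exactly the triangles of $\Sigma$ through it, in one of two coherent orientations. As in lemma \ref{lem:sign}, the rotation at a good vertex determines the rotation at each good neighbour.

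Let $\rho$ have genus $7$. Its total excess is $12$, and it has at most $48$ bad vertices. The glued triangles $T_0,\dots,T_m$ of a chain partition its vertices. By a \textit{run} we mean a maximal interval of these triangles, each containing a bad vertex. A run is \textit{interior} if it contains neither $T_0$ nor $T_m$.

Let $T_{i+1},\dots,T_{j-1}$ be an interior run. The subgraph induced on $T_i,\dots,T_j$ triangulates the sphere, and we restrict $\rho$ to it. All vertices of $T_i$ and $T_j$ are good. So the only faces of $\rho$ that use a dart of this subgraph and also leave it are the six outer triangles of $\Sigma$ along the edges of $T_i$ and $T_j$. In the restriction, their darts on $T_i$ and $T_j$ form two triangular faces. The non-triangular faces of the restriction are thus exactly the non-triangular faces of $\rho$ meeting the run, and they lie inside the run. By \eqref{eq:excess} their total excess is a positive multiple of $6$.

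Suppose there were two interior runs. They would account for all of the excess, so both sheets and at least one chain would contain only good vertices. The faces of $\rho$ would then orient this part of $\Sigma$ coherently, which is impossible. Hence there is at most one interior run.

The sheets have fixed size and each run has length at most $48$, so there are $O(m)$ possibilities for the set of bad vertices. The degrees are bounded, so the rotations at these vertices can be chosen in $O(1)$ ways, and deleting these vertices leaves $O(1)$ components. On each component there are at most two choices for $\rho$. This proves that $a_7(H_m)=O(m)$.
\end{proof}

We close by recording what is settled and what is not.
\begin{enumerate}
\item[i).] Mohar's log-concavity conjecture for triangulations is false for orientable surfaces (example \ref{ex:explicit}) and for non-orientable ones (theorem \ref{thm:fixed}). In the orientable case, monotonicity is the only constraint on the exponential growth rates of the first terms (theorem \ref{thm:main}).
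\item[ii).] Our arguments do not decide whether triangulations of the sphere, or of another fixed orientable surface, have log-concave genus distributions. They also leave the unimodality conjecture open, since all the violations found here occur where the sequence is increasing.
\end{enumerate}

\end{document}
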